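\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{kollar}{Koll\'ar's Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xhat}{\widehat X}
\newcommand{\et}{\widetilde e}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\dto}{\dashrightarrow}

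\title{\bf Unirationality and the neighbourhoods of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex projective manifold $X$ is rational exactly when one of its blow-ups contains a Zariski neighbourhood of a line in projective space. We show that unirationality and rational connectedness are the formal and the infinitesimal versions of this property. Namely, $X$ is unirational if and only if a blow-up of $X\times\PP^1$ contains a curve with the formal neighbourhood of a line, and also if and only if affine space admits an \'etale morphism to a birational model of $X\times\PP^1$. It is rationally connected if and only if each infinitesimal neighbourhood of a line embeds in a blow-up of $X$. In dimension at least three, the infinitesimal neighbourhoods of \emph{any} smooth projective curve, in any manifold of the same dimension, then embed in this way.

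We apply these ideas to the invariants of Ionescu and Naie. Their birational invariant $e(X)$ equals $2$ for every smooth cubic threefold. Their local invariant $\et(X,Y)$ is unbounded, and can differ from $e_0(X,Y)$, in every rationally connected birational class of dimension at least three.
\end{abstract}

\section*{Introduction}

Rational connectedness can be recognised from the normal bundle of a single rational curve. Ionescu and Naie proposed in \cite{IN} to recognise finer rationality properties from finer neighbourhoods of such a curve, in particular from its formal neighbourhood. They characterised rationality by counting curves and found a sufficient condition for unirationality. In this paper we determine which birational property corresponds to each kind of neighbourhood of a line.

Let $X$ be a projective manifold of dimension $n\geq2$ and let $l\subset\PP^n$ be a line. By a \emph{blow-up} of $X$ we mean the result of a sequence of blowing-ups with smooth centres. For a smooth curve $Y\subset X$, we write $Y(k)$ for its $k$-th infinitesimal neighbourhood and $\Xhat|_Y$ for the formal completion. We call $Y$ a \emph{line to order $k$} if $Y(k)\simeq l(k)$, and a \emph{formal line} if $\Xhat|_Y\simeq\widehat{\PP^n}|_l$. For $k\geq1$ all these curves are \emph{quasi-lines} in the sense of \cite{BBI}: they are rational, with normal bundle $\Oo_{\PP^1}(1)^{\oplus n-1}$. Our main results are the last two rows of the following diagram.
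\[
\begin{array}{ccl}
X\text{ is rational}&\Longleftrightarrow&\text{a blow-up of $X$ contains a Zariski neighbourhood of $l$}\\
\Downarrow\\
X\text{ is unirational}&\Longleftrightarrow&\text{a blow-up of $X\times\PP^1$ contains a formal line}\\
\Downarrow\\
X\text{ is rationally connected}&\Longleftrightarrow&\text{for each $k$, a blow-up of $X$ contains a line to order $k$}
\end{array}
\]

The first row follows from Hironaka's theorem, as noted in \cite{IN}. In the second, the implication from right to left follows from \cite{HM}; see \cite[Proposition 5.6]{Ka} for a K\"ahler analogue and \cite[Section 4]{I} for a characterisation of formal lines. The standard examples of formal lines come from finite linear quotients of $\PP^n$, as in \cite[2.7]{BBI}. We show that every unirational parametrisation produces one. The third row extends to all orders the existence theorem for quasi-lines, \cite[Theorem 2.3]{IN}.

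Section \ref{s1} recalls the invariants of a quasi-line and shows that its field of formal rational functions does not change when the curve moves.

In Section \ref{s2} we prove the third row in a stronger form, Theorem \ref{universal}. If $X$ is rationally connected and $n\geq3$, every infinitesimal neighbourhood of every smooth projective curve in an $n$-fold occurs in a blow-up of $X$. As in \cite{IN}, we blow up centres of codimension two that meet a curve. The new point is that the higher jets of the centres control the whole neighbourhood, to any given order.

The second row is proved in Section \ref{s3}. The obstacle is the ramification of a unirational parametrisation. It can be removed by a birational change of the source as soon as there is a ruling along which the parametrisation is \'etale. This gives a necessary and sufficient condition for a blow-up of $X$ itself to contain a formal line, Theorem \ref{criterion}, and several characterisations of unirationality, Theorem \ref{unirational}. One of them says that the sufficient condition of \cite[Proposition 3.1]{IN} becomes necessary on blow-ups of $X\times\PP^1$. We also compute $e(X)$ for cubic threefolds, Corollary \ref{cubic}.

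Section \ref{s4} deals with the two questions that close \cite{IN}: whether $e_0(X,Y)=\et(X,Y)$ always holds, and whether $\et(X,Y)$ depends only on the field of formal rational functions. The second already has a negative answer for rational threefolds, by a remark of Beauville recorded in \cite[Example 1.15]{I}. Theorem \ref{answers} shows that both answers are negative in every rationally connected birational class of dimension at least three.

We do not decide whether every rationally connected manifold is unirational.\footnote{A positive answer is claimed in the preprint \cite{Ma}; the later paper \cite{DJR} treats the problem as open. Nothing here depends on either.} Our results turn this into a question about the degrees of lines to order $k$, stated in the last section.

All varieties are defined over $\CC$. A manifold is a smooth irreducible variety, and a map $f:\PP^1\to X$ is very free if $f^*T_X$ is ample.

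\section{Quasi-lines and their \'etale neighbourhoods}\label{s1}

Let $Y$ be a quasi-line on a projective manifold $X$. The field $K(\Xhat|_Y)$ of formal rational functions is a finite extension of $K(X)$, by \cite{H}. Its degree is denoted by $b(X,Y)$, and $Y$ is G3 if $b(X,Y)=1$.

By an \emph{\'etale neighbourhood} we mean a rational map of projective manifolds $g:(X',Y')\dto(X,Y)$ which is defined and \'etale along $Y'$ and maps $Y'$ isomorphically onto $Y$. It identifies the formal completions, so $K(X')\subset K(\Xhat|_Y)$. We use three known facts, all recalled in \cite[Section 5]{IN}.
\begin{itemize}
\item[(F1)] A line in $\PP^n$ is G3 \cite{HM}.
\item[(F2)] There is an \'etale neighbourhood with $K(X')=K(\Xhat|_Y)$ \cite{G}.
\item[(F3)] Two G3 quasi-lines with isomorphic formal completions have isomorphic Zariski neighbourhoods \cite{G}.
\end{itemize}

The quasi-lines on $X$ are parametrised by a smooth open subset of the Hilbert scheme. Let $\Hh$ be its component containing $[Y]$, with universal curve $\Yy\to\Hh$. The evaluation $\Phi:\Yy\to X$ is smooth, and the two-point evaluation $\Yy\times_\Hh\Yy\to X\times X$ is \'etale off the diagonal. For $x\in Y$, the curves through $x$ form a smooth scheme of dimension $n-1$. Let $\Hh_x$ be its component containing $[Y]$, and $\Yy_x\to\Hh_x$ the universal curve.

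\begin{notation}
Take the pointed curve $(Y,x)$ general in $\Yy$. Then $e(X,Y)$ is the degree of $\Yy_x\to X$, and $e_0(X,Y)$ is the degree of the map $\Hh_x\to\PP^{n-1}$ given by the tangent direction at $x$. The minimum of $e(X',Y')$ over the \'etale neighbourhoods of $(X,Y)$ is $\et(X,Y)$. The minimum of $e(X',Y')$ over all quasi-lines on all blow-ups of $X$ is $e(X)$.
\end{notation}

In \cite{IN}, the number $e(X,Y)$ is described both as this degree and as the number of curves of $\Hh$ through two general points. The two can differ, see Remark \ref{readings}. We always mean the degree, which is what the proofs in \cite{IN} use. We record the argument behind \cite[Theorem 5.1]{IN} in the form we need.

\begin{lem}\label{lift}
Let $g:(X',Y')\dto(X,Y)$ be an \'etale neighbourhood, $x'\in Y'$ and $x=g(x')$. Then $g$ induces birational maps $\Hh'_{x'}\dto\Hh_x$ and $\Yy'_{x'}\dto\Yy_x$. Consequently
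\[
e(X,Y)=\deg g\cdot e(X',Y'),\qquad e_0(X,Y)=e_0(X',Y').
\]
Moreover $e(X,Y)=\et(X,Y)\,b(X,Y)$, and $K(X)\subset K(\Xhat|_Y)\subset K(\Yy_x)$ for every $x\in Y$.
\end{lem}

\begin{proof}
Taking images defines a map to $\Hh_x$ on a neighbourhood of $[Y']$ in $\Hh'_{x'}$. It is injective, because $g$ is a local analytic isomorphism at $x'$ and an irreducible curve is determined by a germ. Both varieties have dimension $n-1$, so the map is birational. The last assertions follow from (F2).
\end{proof}

It is observed in \cite[Section 6]{IN} that the equality $e_0=\et$ would make $b(X,Y)$ constant on $\Hh$. That equality will turn out to fail, but the constancy holds.

\begin{pro}\label{constant}
Up to isomorphism over $K(X)$, the field $K(\Xhat|_Y)$ is the same for all curves of $\Hh$.
\end{pro}

\begin{proof}
Let $g:X'\to X$ be the normalisation of $X$ in $K(\Xhat|_Y)$ and $B\subset X$ its branch locus. By (F2) and Zariski's Main Theorem, $Y$ lifts to a curve $Y'$ in the \'etale locus of $g$. The deformations of $Y'$ form a variety generically finite over $\Hh$. Let $\Hh'$ be the normalisation of $\Hh$ in its function field. As $\Yy'=\Yy\times_\Hh\Hh'$ is normal and $g$ is finite, the evaluation extends to a morphism $\Psi:\Yy'\to X'$.

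Let $h\in\Hh$ correspond to a curve not contained in $B$. Over a small ball $\Delta$ around $h$, choose a section of $\Yy$ whose image in $X$ avoids $B$. Then $\Delta\times_XX'$ is a disjoint union of copies of $\Delta$, and $\Psi$ gives a finite map $\Hh'|_\Delta\to\Delta\times_XX'$. This map is generically injective, since a lift of a curve is determined by its value at a point outside $B$. Hence $\Hh'\to\Hh$ is \'etale over $h$.

The curves contained in $B$ form a subset of codimension at least two in $\Hh$, because the two-point evaluation is \'etale. By purity of the branch locus, $\Hh'\to\Hh$ is \'etale everywhere.

Thus $g\circ\Psi$ is smooth, and $g$ has a local analytic section through each point of $\Psi(\Yy')$. Since $X'$ is normal, $g$ is \'etale at these points. So every curve $Y_h$ of $\Hh$ lifts to the \'etale locus, and $K(X')\subset K(\Xhat|_{Y_h})$. Exchanging $Y$ and $Y_h$ shows that the degrees agree.
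\end{proof}

The last paragraph applies equally to the Stein factorisation of $\Phi$. Therefore, if $Y$ is G3, the general fibre of $\Phi$ is irreducible and the two descriptions of $e(X,Y)$ agree.

\section{Prescribing infinitesimal neighbourhoods}\label{s2}

We now show that no infinitesimal neighbourhood of a curve can distinguish between two rationally connected birational classes of the same dimension.

\begin{thm}\label{universal}
Let $X$ be a rationally connected projective manifold of dimension $n\geq3$. Let $C$ be a smooth connected projective curve in an arbitrary manifold $M$ of dimension $n$, and let $k\geq1$. Then there are a blow-up $X'\to X$, with centres of codimension two, and a curve $Y\subset X'$, not contained in the exceptional locus, such that $Y(k)\simeq C(k)$.
\end{thm}

We shall construct a morphism $C(k)\to X$ which degenerates at finitely many points and looks like a blowing-down at each of them. Let $I$ be the ideal of $C$ in $M$, and put
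\[
T=T_M|_C,\qquad N=N_{C|M},\qquad S^j=\Sym^jN^*=I^j/I^{j+1}.
\]
A subscript $p$ denotes the fibre at $p\in C$. Call $v\in T_p$ \emph{transverse} if it is not tangent to $C$. Such a vector defines a hyperplane $v^\perp\subset N_p^*$, and for $j\geq2$ we set
\[
W_j(v)=\Sym^{j-1}(v^\perp)\cdot N_p^*\subset S^j_p.
\]

\begin{lem}\label{span}
The subspaces $v\otimes W_j(v)$, for transverse $v\in T_p$, span $T_p\otimes S^j_p$.
\end{lem}

\begin{proof}
Let $\Sigma$ be their span and $0\neq\zeta\in N_p^*$. The hyperplane $\ker\zeta\subset T_p$ has dimension at least two, so it is spanned by transverse vectors. Hence $v\otimes\zeta^{j-1}\lambda\in\Sigma$ for all $v\in\ker\zeta$ and $\lambda\in N_p^*$.

Now let $\zeta(u)=1$. Choose a transverse $v\in\ker\zeta$, and $\lambda\in N_p^*$ with $\lambda(v)=1$ and $\lambda(u)=0$. Since $\zeta+t\lambda$ vanishes on $v-tu$, we have $(v-tu)\otimes(\zeta+t\lambda)^j\in\Sigma$ for all $t$. The derivative at $t=0$ is $j\,v\otimes\zeta^{j-1}\lambda-u\otimes\zeta^j$, so $u\otimes\zeta^j\in\Sigma$. The lemma follows because the powers $\zeta^j$ span $S^j_p$.
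\end{proof}

\begin{lem}\label{first}
Let $v_1,\dots,v_r$ be transverse vectors at distinct points $p_1,\dots,p_r$. There are an embedding $f:C\to X$ and a homomorphism $\alpha:T\to E=f^*T_X$ extending $df$ such that:
\begin{enumerate}
\item $H^1(C,E\otimes S^j)=0$ for $1\leq j\leq k$;
\item $\alpha(v_i)=0$ for all $i$;
\item $\det\alpha$ is non-zero and has only simple zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Compose a map $C\to\PP^1$ of large degree with a very free map. The result $f$ satisfies $H^1(E\otimes S^j(-D))=0$ for $0\leq j\leq k$ and all effective divisors $D$ of degree at most $2r+2$. This is an open condition on $f$. For $j=0$ it shows that the restriction of $f$ to a subscheme of length two can be deformed freely. Failure to embed a given subscheme thus has codimension $n\geq3$, and the subschemes depend on two parameters. So we may deform $f$ to an embedding.

The extensions $\alpha$ of $df$ form a non-empty affine space over $H^0(E\otimes N^*)$. Their first-order jets can be prescribed at $p_1,\dots,p_r$ and at any one further point. In particular (ii) defines a non-empty affine subspace, in which we take $\alpha$ general.

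The determinant of $\alpha$ is that of the induced map $\bar\alpha:N\to N_{f(C)|X}$. At $p_i$ the jet of $\bar\alpha$ is subject only to $\bar\alpha(v_i)=0$, so the determinant has a simple zero. At any other point the jet is arbitrary, and vanishing of the determinant to order at least two has codimension two. As $C$ has dimension one, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The spaces $H^0(\omega_C\otimes(T\otimes S^j)^*)$, $2\leq j\leq k$, have finite dimension. By Lemma \ref{span}, we can choose transverse vectors $v_i$ at finitely many distinct points so that no non-zero section in these spaces annihilates all the $v_i\otimes W_j(v_i)$. Take $f$ and $\alpha$ from Lemma \ref{first}. Let $P$ be the set of zeros of $\det\alpha$, and let $v_p$ span $\ker\alpha_p$ for $p\in P$. We have the exact sequence
\[
0\longrightarrow T\stackrel{\alpha}{\longrightarrow}E\longrightarrow\bigoplus_{p\in P}\CC_p\longrightarrow0.
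\]

\noindent\emph{Claim:} For $2\leq j\leq k$, the induced map
$H^0(E\otimes S^j)\to\bigoplus_{p\in P}S^j_p/W_j(v_p)$ is surjective.

\smallskip
Indeed, $E$ is the sheaf of rational sections of $T$ with at most a simple pole in the direction $v_p$ at each $p\in P$. Let $\delta:\bigoplus S^j_p\to H^1(T\otimes S^j)$ be the coboundary. For $\gamma\in S_p^j$, the Serre pairing of $\delta(\gamma)$ with $\omega\in H^0(\omega_C\otimes(T\otimes S^j)^*)$ is a residue, equal to $\omega(v_p\otimes\gamma)$ up to a non-zero factor. By the choice of the $v_i$, the restriction of $\delta$ to $\bigoplus W_j(v_p)$ is surjective. The claim follows from the cohomology sequence.

\medskip
Let $J$ be the ideal of $f(C)$. Call a regular system of parameters $(x,y,z_1,\dots,z_{n-2})$ at $f(p)$ \emph{adapted} if $J=(y,z)$ and $dy$ vanishes on the image of $\alpha_p$. Such systems exist, and the map $E\to\CC_p$ is then given by $dy$. By induction on $j\leq k$, we construct morphisms $\varphi_j:C(j)\to X$ extending $f$, with differential $\alpha$, and adapted systems at all $p\in P$, such that
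\begin{equation}\label{div}
\varphi_j^*y=\varphi_j^*x\cdot w\qquad\text{for some }w\in\Oo_{C(j),p}.
\end{equation}

The homomorphism $\alpha$ defines $\varphi_1$. For any adapted system, $\varphi_1^*y$ is a section of $N^*$ vanishing at $p$, while $x$ restricts to a uniformiser on $C$. So (\ref{div}) holds for $j=1$.

Whenever (\ref{div}) holds, restriction to $C$ gives $w\in I$. The pull-backs of the $z_i$ give a basis of $v_p^\perp$, and $w$ completes it to a basis of $N_p^*$, because $\det\alpha$ has a simple zero. Hence $W_j(v_p)$ consists of the expressions $b(z)-a(z)w$, where $a$ and $b$ are forms of degrees $j-1$ and $j$ with constant coefficients.

Suppose $\varphi_{j-1}$ has been constructed, $j\geq2$. By Lemma \ref{first}(i) it extends to a morphism $\varphi_j$, and the extensions form an affine space over $H^0(E\otimes S^j)$. At each $p$, lift $w$ to $\Oo_{C(j),p}$ and put
\[
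\gamma=\varphi_j^*y-\varphi_j^*x\cdot w\in I^j/I^{j+1}.
\]
Changing $\varphi_j$ by $\theta\in H^0(E\otimes S^j)$ adds $\theta(dy)$ to $\gamma$, since $\theta(dx)w=0$. By the claim, we may arrange that the value of $\gamma$ at $p$ lies in $W_j(v_p)$, for all $p\in P$ at once. Omitting $\varphi_j^*$ from the notation, we then have
\[
\gamma=b(z)-a(z)w+x\gamma',\qquad\gamma'\in I^j/I^{j+1}.
\]
As $a(z)\gamma'=0$, this gives
\[
y-b(z)=\bigl(x-a(z)\bigr)(w+\gamma').
\]
The system $(x-a(z),y-b(z),z)$ is again adapted, which completes the induction.

\medskip
It remains to choose the centres. Fix $p\in P$, and let $\mathfrak m$ be the maximal ideal of $f(p)$. The ideal $\mathfrak a=(x,y)+J^{k+1}=(x,y)+\mathfrak m^{k+1}$ defines a finite subscheme of $X$. Let $Z_p$ be the intersection of two general hypersurfaces of large degree containing it. At $f(p)$ their differentials span $\langle dx,dy\rangle$. By Bertini's theorem, $Z_p$ is smooth of codimension two and meets $f(C)$ only at $f(p)$.

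The local ideal $\mathfrak b$ of $Z_p$ satisfies $\mathfrak b\subset\mathfrak a$ and $\mathfrak b+J=\mathfrak m$. Hence $\mathfrak b+J^{k+1}=\mathfrak b+\mathfrak m^{k+1}$ has the same colength as $\mathfrak a$, and equals it. Since $J^{k+1}$ pulls back to zero, (\ref{div}) shows that $\mathfrak b$ pulls back to the ideal generated by the non-zero-divisor $\varphi_k^*x$. So $\varphi_k$ lifts to $\Bl_{Z_p}X$.

We treat the points of $P$ one after another, each time choosing the centre in the manifold already obtained. We arrive at $\varphi':C(k)\to X'$, which maps $C$ isomorphically onto the strict transform $Y$ of $f(C)$. Each exceptional divisor has degree one on $Y$, so
\[
\deg T_{X'}|_Y=\deg E-\#P=\deg T.
\]
The differential $T\to T_{X'}|_Y$ is generically invertible, hence invertible. Thus the map $C(k)\to Y(k)$ induces isomorphisms on all symmetric powers of the conormal bundles, and is an isomorphism.
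\end{proof}

\begin{cor}\label{rc}
A projective manifold is rationally connected if and only if, for every $k$, one of its blow-ups contains a line to order $k$.
\end{cor}

\begin{proof}
A manifold containing a quasi-line is rationally connected. For the converse, apply the theorem to $l\subset\PP^n$ if $n\geq3$. A rationally connected surface is rational.
\end{proof}

\section{Unirationality via formal lines}\label{s3}

Let $\varphi:\PP^n\dto X$ be dominant, with $\dim X=n$. We call a prime divisor $D\subset\PP^n$ \emph{unramified} if some function in $\varphi^*K(X)$ vanishes to order exactly one along $D$. This depends only on the field $K(X)$; the map $\varphi$ is allowed to contract $D$.

\begin{lem}\label{extract}
Assume that $n\geq3$ and that every prime divisor of $\PP^n$ is unramified. Then there is a blow-up $X'$ of $X$ such that, for a general line $l$, the map $\varphi$ is an \'etale neighbourhood $(\PP^n,l)\dto(X',\varphi(l))$.
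\end{lem}

\begin{proof}
The order of vanishing along $D$ restricts to a divisorial valuation of $K(X)$. For all but finitely many $D$, its centre on $X$ is a divisor. By Zariski's lemma \cite[Lemma 2.45]{KM} and Hironaka's theorem, there is a blow-up $X'$ on which the remaining centres are divisors too.

At the generic point of each $D$, the map $\PP^n\dto X'$ is now given by an extension of discrete valuation rings with ramification index one. So it is an \'etale morphism on an open set $V\subset\PP^n$ whose complement has codimension at least two.

A general line lies in $V$ and gives a very free map to $X'$. The morphism $\Hom(\PP^1,V)\to\Hom(\PP^1,X')$ is \'etale, hence open. Since $n\geq3$, a general deformation of a very free map is an embedding \cite[II.3.14]{Ko1}. Therefore $\varphi$ embeds a general line.
\end{proof}

The next lemma removes the ramification. The birational map it uses is a composition of elementary transformations, centred on two sections of a ruling.

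\begin{lem}\label{untwist}
Let $U\subset\PP^{n-1}$ be a dense open subset and $\psi:U\times\PP^1\to X$ an \'etale morphism. There is a birational map $\beta:\PP^n\dto U\times\PP^1$ such that every prime divisor of $\PP^n$ is unramified for $\psi\circ\beta$.
\end{lem}

\begin{proof}
We may shrink $U$ at will, and we assume it is contained in $\{x_0\neq0\}$. Choose a point $q$ in the image, over a neighbourhood of which $\psi$ is finite, and choose a section $\Gamma$ of $U\times\PP^1\to U$ containing exactly one point of $\psi^{-1}(q)$. The fibre of $\Gamma\to X$ over $q$ is one reduced point, so $\Gamma$ maps birationally onto its image. There are infinitely many such sections. After shrinking $U$ and changing the coordinate $s$ on the fibres, we may assume that $s=0$ and $s=\infty$ are two of them.

Let $L=K(\PP^{n-1})$, so that $K(X)\subset L(s)$. Take a square-free form $h$ vanishing on $\PP^{n-1}\setminus U$, and a square-free form $g$ of the same degree, coprime to $h$. Put $r=h/g\in L$. By the choice of the sections, there are functions $u_0,u_\infty\in K(X)$, regular at $s=0$ and $s=\infty$ respectively, with
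\[
u_0|_{s=0}=r,\qquad u_\infty|_{s=\infty}=1/r.
\]
Write $K(\PP^n)=L(t)$ with $t=x_n/x_0$. We define $\beta$ by
\[
s=r^mt,\qquad m\gg0.
\]

A prime divisor of $\PP^n$ either dominates $\PP^{n-1}$, or is the cone over a prime divisor $D\subset\PP^{n-1}$. In the first case it corresponds to a closed point of the generic fibre $\PP^1_L$, hence to a divisor of $U\times\PP^1$. It is unramified because $\psi$ is \'etale. In the second case, let $\nu$ be the order of vanishing along the cone; on $L$ it is the order along $D$. There are three possibilities.

If $D\not\subset\{hg=0\}$, then $D$ meets $U$ and $r$ is a unit along $D$. The cone corresponds to the divisor $(D\cap U)\times\PP^1$, and is again unramified.

If $D\subset\{h=0\}$, then $\nu(r)=1$ and $\nu(s)\geq m-1$. Write
\[
u_0=\frac{r+a_1s+a_2s^2+\cdots}{1+b_1s+b_2s^2+\cdots},
\]
with finitely many coefficients $a_i,b_i\in L$, independent of $m$. For large $m$ we get $\nu(u_0)=1$.

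If $D\subset\{g=0\}$, then $\nu(1/r)=1$ and $\nu(1/s)=m$. In the same way $\nu(u_\infty)=1$ for large $m$. Only finitely many divisors fall under the last two cases, so one $m$ serves for all.
\end{proof}

\begin{thm}\label{criterion}
Let $X$ be a projective manifold of dimension $n\geq3$, and let $b\geq1$. The following are equivalent:
\begin{enumerate}
\item a blow-up $X'$ of $X$ contains a formal line $Y$ with $b(X',Y)=b$;
\item there is an \'etale morphism $U\times\PP^1\to X_1$ of degree $b$, where $U\subset\PP^{n-1}$ is a dense open subset and $X_1$ is a projective manifold birational to $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii). Lemmas \ref{untwist} and \ref{extract} give an \'etale neighbourhood $(\PP^n,l)\dto(X',Y)$ of degree $b$. So $Y$ is a formal line, and $b(X',Y)=b$ by (F1).

Assume (i). By (F1)--(F3), there is an \'etale neighbourhood $\varphi:(\PP^n,l)\dto(X',Y)$ of degree $b$. Fix $o\in l$. A general line through $o$ stays in the \'etale locus and contains no other preimage of $\varphi(o)$. The strict transforms of such lines fill an open subset $U\times\PP^1\subset\Bl_o\PP^n$, which is \'etale over $X_1=\Bl_{\varphi(o)}X'$.
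\end{proof}

In particular, a formal line has a Euclidean neighbourhood biholomorphic to one of $l$. We can now characterise unirationality.

\begin{thm}\label{unirational}
For a projective manifold $X$ of dimension $n\geq2$, the following are equivalent:
\begin{enumerate}
\item $X$ is unirational;
\item a blow-up of $X\times\PP^1$ contains a formal line;
\item a blow-up of $X\times\PP^1$ contains a quasi-line with $\et=1$;
\item a blow-up of $X\times\PP^1$ contains a quasi-line with $e_0=1$;
\item there is an \'etale morphism from the affine space $\Aff^{n+1}$ to a projective manifold birational to $X\times\PP^1$.
\end{enumerate}
If $\PP^n\dto X$ is dominant of degree $b$, then $e(X\times\PP^1)\leq b$.
\end{thm}

\begin{proof}
A dominant map $\PP^n\dto X$ of degree $b$ is \'etale on an open set $U$. Theorem \ref{criterion}, applied to $U\times\PP^1\to X\times\PP^1$, gives (ii). By Lemma \ref{lift}, the formal line obtained has $e=b$.

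A formal line has $\et=1$, by (F1)--(F3), and one always has $e_0\leq\et$ \cite[Corollary 5.3]{IN}. If $e_0=1$, then $\Hh_x$ and $\Yy_x$ are rational, so the manifold is unirational; this is \cite[Proposition 3.1]{IN}. Hence (i)--(iv) are equivalent. Clearly (v) implies (i).

To deduce (v) from (i), we use a polynomial version of the substitution in Lemma \ref{untwist}. Choose an affine open set $V\subset X$ and a finite \'etale map $U\to V$, where $U=\{h\neq0\}\subset\Aff^n$. Shrinking $V$, we may assume $\Oo(U)=\Oo(V)[\theta]$. Put $R=\Oo(V)[s]$ and let $P\in R$ be the minimal polynomial of $\theta$. Evaluation at $s=\theta$ identifies $R/(P)$ with $\Oo(U)$, and $P'(\theta)$ is a unit.

Let $x_1,\dots,x_n$ be the coordinates on $\Aff^n$. Choose $\xi_i,\eta,\rho,H\in R$ whose values at $\theta$ are $x_i$, $1/h$, $1/P'(\theta)$ and $h$. Choose also generators $a_1,\dots,a_q$ of the algebra $R$, and $d$ such that all the $h^da_j(\theta)$ are polynomials in $x$. Now substitute
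\[
s=\theta+h^mt.
\]
For a fixed $F\in R$, Taylor's formula gives $F\in F(\theta)+h^{m-c}\CC[x,t]$, with $c$ independent of $m$. Likewise, after increasing $c$,
\[
\rho P\in h^mt+h^{2m-c}\CC[x,t],\qquad h\eta\in1+h^{m-c}\CC[x,t].
\]
So for large $m$, the elements
\[
\xi_i,\quad\zeta=\rho P\eta^m,\quad P,\quad Pa_j,\quad H,\quad H^da_j
\]
of $R$ all belong to $\CC[x,t]$, and $\xi_i\equiv x_i$, $\zeta\equiv t$ modulo $h^2$. They define a dominant morphism $\mu$ from $\Aff^{n+1}$ to an affine variety with function field $K(X)(s)$.

Along $h=0$ the differentials of $\xi_1,\dots,\xi_n,\zeta$ are independent, so $\mu$ is unramified there. Off $h=0$, it factors through the \'etale map $U\times\Aff^1\to V\times\Aff^1$. The functions $P$ and $H$ have no common zero on $V\times\Aff^1$, so the $a_j$ are locally regular functions of the components of $\mu$. Thus $\mu$ is unramified everywhere.

The lift of $\mu$ to the normalisation of the target is dominant and unramified, hence \'etale, and its image lies in the smooth locus. A smooth projective compactification of that locus gives (v).
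\end{proof}

Condition (v) may be compared with \cite[Theorem 1.7]{AKZ}, by which a complete unirational variety is the image of an affine space under a morphism that is in general ramified.

For conic bundles the factor $\PP^1$ is not needed.

\begin{cor}\label{cubic}
Let $X$ be a projective manifold of dimension $n\geq3$.
\begin{enumerate}
\item Suppose $X$ is birational to a conic bundle over a variety $S$, and there is a rational map $\PP^{n-1}\dto X$ which is generically finite of degree $b$ over $S$. Then a blow-up of $X$ contains a formal line, and $e(X)\leq b$.
\item If $X$ is a smooth cubic hypersurface, then a blow-up of $X$ contains a formal line, and $e(X)\leq2$.
\item If $X$ is a smooth cubic threefold, then $e(X)=2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the pull-back of the conic bundle to a small open set $U\subset\PP^{n-1}$ is $U\times\PP^1$, and it is \'etale of degree $b$ over a model of $X$. Apply Theorem \ref{criterion} and Lemma \ref{lift}.

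For (ii), project $X$ from a line contained in it. The blow-up of the line is a conic bundle over $\PP^{n-1}$, and the exceptional divisor is rational, of degree two over the base.

Finally, $e(X)=1$ would make $X$ rational \cite[Theorem 3.4]{IN}, and a smooth cubic threefold is not rational \cite{CG}.
\end{proof}

\begin{rem}\label{readings}
For the cubic threefold, the formal lines are the images of lines under a map $\PP^3\dto X$ of degree two. Its involution is not linear, since $X$ is not rational. The four lines joining the preimages of two general points therefore have distinct images. So four curves of $\Hh$ pass through these points, while $\Yy_x\to X$ has degree two.
\end{rem}

Let $X$ be rationally connected and fix an ample divisor $A$ on $X\times\PP^1$. Consider the lines to order $k$ on blow-ups of $X\times\PP^1$ that are not contained in the exceptional locus. Let $\delta_k(X)$ be the least $A$-degree of such a curve. It is finite by Theorem \ref{universal}.

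\begin{cor}\label{bounded}
$X$ is unirational if and only if the sequence $\delta_k(X)$ is bounded.
\end{cor}

\begin{proof}
If $X$ is unirational, the formal line constructed above serves for every $k$. Conversely, let $\delta$ be a bound and let $l\subset\PP^{n+1}$ be a line. Consider the morphisms $l(k)\to X\times\PP^1$ of degree at most $\delta$ on $l$ whose differential is generically invertible. They form a non-empty scheme $Q_k$ of finite type, with restriction maps $Q_{k+1}\to Q_k$.

Over $\CC$, a decreasing sequence of non-empty constructible sets has a common point. So we can choose a point of $Q_1$ in the image of every $Q_k$, then a point of $Q_2$ above it with the same property, and so on. We obtain a morphism $\widehat{\PP^{n+1}}|_l\to X\times\PP^1$. By (F1), its coordinates are rational functions on $\PP^{n+1}$. The rational map they define has invertible differential at a general point of $l$, and is therefore dominant.
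\end{proof}

\section{The local invariants of a quasi-line}\label{s4}

In Section \ref{s2} the centres were special. We now take them general, and find that the local invariants become as large as we wish. Recall from \cite{BBI} that an \emph{almost-line} is a quasi-line on which some divisor has degree one.

\begin{thm}\label{answers}
Let $X$ be a rationally connected projective manifold of dimension $n\geq3$, and let $m\geq1$. There are a blow-up $X'$ of $X$ and an almost-line $Y$, which is {\upshape G3} in $X'$, such that
\[
m\leq e_0(X',Y)<\et(X',Y).
\]
In particular, $\et$ takes infinitely many values on quasi-lines whose field of formal rational functions is $K(X)$.
\end{thm}

We start from the following result, \cite[Theorem 6 and Corollary 7]{Ko2}.

\begin{kollar}
A rationally connected projective manifold $X$ carries a smooth morphism $F:W\times\PP^1\to X$, with $W$ irreducible and every $F_w$ very free, with the following property. For each dominant morphism $U\to X$ from an irreducible variety, $U\times_X\PP^1_w$ is irreducible for general $w\in W$.
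\end{kollar}

Applied to the Stein factorisation of $F$, it shows that the general fibre of $F$ is irreducible.

Fix $x\in X$. Consider the immersions $f:(\PP^1,0)\to(X,x)$ which are birational onto their image and have ample normal bundle $N_f$. Their isomorphism classes form a smooth scheme, with tangent spaces $H^0(N_f(-1))$. We call a component $V$ of this scheme a \emph{pointed family}, and $r=\deg N_f-(n-1)$ its \emph{excess}.

Let $\Uu\to V$ be the universal curve, with the marked section removed. The evaluation $\Phi:\Uu\to X$ is smooth of relative dimension $r$. We shall use three conditions:
\begin{itemize}
\item[(a)] the general fibre of $\Phi$ is irreducible;
\item[(b)] some member of $V$ passes through $x$ a second time;
\item[(c)] for a general member, $N_f$ has at least $\min(r,2)$ summands of degree $\geq2$.
\end{itemize}

\begin{lem}\label{start}
There is a pointed family of positive excess satisfying {\upshape(a), (b)} and {\upshape(c)}.
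\end{lem}

\begin{proof}
We use the following observation twice. Let $T\to M\to X$ be morphisms of irreducible varieties, with $T\to X$ dominant and $M$ normal along the image of $T$. If $K(X)$ is algebraically closed in $K(T)$, then it is so in $K(M)$. Indeed, its algebraic closure in $K(M)$ is a subfield of the local ring of $M$ at the image of the generic point of $T$, and therefore embeds in $K(T)$.

Let $U$ be a component of the space of very free maps with $f(0)=x$; such maps exist by \cite[IV.3.9]{Ko1}. With $F$ as in Koll\'ar's Theorem, put
\[
T=\{(f,w,a,b)\in U\times W\times\PP^1\times\PP^1\mid f(\infty)=F(w,a),\ a\neq b\}.
\]
Both maps in $(f,w,a,b)\mapsto(w,b)\mapsto F(w,b)$ are smooth with irreducible general fibre. So $T$ is irreducible and $K(X)$ is algebraically closed in $K(T)$.

A point of $T$ gives a chain of two very free curves, marked at $0$ and $b$. As a stable map sending the first marked point to $x$, this chain is unobstructed and deforms to an irreducible very free map. We apply the observation to the corresponding component of the space of stable maps. It yields an irreducible family of very free maps $f$, with $f(0)=x$, such that $f\mapsto f(\infty)$ has irreducible general fibre.

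Compose these maps with $t\mapsto t(t-1)(t-2)$. By the observation, the component of $\Hom(\PP^1,X;0\mapsto x)$ containing the composites still has this irreducibility property. The composites send $0$ and $1$ to $x$, and they pull $T_X$ back to a sum of line bundles of degree at least three. By the dimension count of Lemma \ref{first}, a general deformation keeping these two values is an immersion, birational onto its image. Its pointed family has the required properties.
\end{proof}

\begin{lem}\label{step}
Let $V$ be a pointed family of excess $r\geq1$ satisfying {\upshape(a), (b)} and {\upshape(c)}. Let $A$ be a very ample divisor on which any four points impose independent conditions, and let $Z$ be the intersection of two general members of $|A|$. The strict transforms of the general members of $V$ meeting $Z$ are dense in a pointed family $V_1$ on $\Bl_ZX$. It has excess $r-1$ and satisfies {\upshape(b)} and {\upshape(c)}, and its curves have degree one on the exceptional divisor. Moreover:
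\begin{enumerate}
\item if $r\geq2$, then $V_1$ satisfies {\upshape(a)};
\item if $r=1$, then every field $K$ with $K(X)\subsetneq K\subset K(\Uu_1)$ contains a copy of $K(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pp=H^0(X,A)^{\oplus2}$ be the space parametrising $Z$. By (a), the variety $\Phi^{-1}(Z)$ is irreducible, of dimension $n+r-2$, and it dominates $Z$.

Call a pair $(f,t)\in\Phi^{-1}(Z)$ \emph{good} if $f^{-1}(Z)$ is the reduced point $t$, and the hyperplane of $N_{f,t}$ defined by $Z$ does not contain the sum of the summands of largest degree. The normal bundle of the strict transform is the elementary modification of $N_f$ along this hyperplane. So it is obtained by lowering one summand of largest degree by one, as in \cite[Lemma 2.2]{IN}. It is ample, and (c) is preserved.

The triples $(f,t,Z)$ with $f(t)\in Z$ form a vector bundle over $\Uu$, on which being good is a non-empty open condition. Hence, for general $Z$, the good pairs are dense in $\Phi^{-1}(Z)$. Comparing dimensions, their strict transforms are dense in a pointed family $V_1$.

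The members of $V$ passing twice through $x$ depend on $r\geq1$ parameters, since $\Phi$ is smooth. A component of this locus sweeps out at least a surface, which meets $Z$. The same incidence argument gives a good pair in this component, so $V_1$ satisfies (b).

Put $\Ss=\Uu\times_V\Uu$, with its two evaluations $y,w:\Ss\to X$, and let $\Ss_Z=w^{-1}(Z)$. Then $\Uu_1\to\Bl_ZX$ is birationally the map $y:\Ss_Z\to X$. By (a), the general fibre $\Ss_y$ of $y:\Ss\to X$ is irreducible.

Suppose $r\geq2$. By (c), the sections of $N_f(-2)$ span a subsheaf of rank at least two, so $\dim w(\Ss_y)\geq3$. By Bertini's theorem, $\Ss_y\cap w^{-1}(Z)$ is irreducible for general $(y,Z)$. This proves (i).

Suppose $r=1$, so that $y:\Ss_Z\to X$ is generically finite. Consider
\[
\Omega=\{(u,u')\in\Ss\times\Ss\mid y(u)=y(u'),\ w(u)\neq w(u')\}.
\]
It is irreducible, because $y:\Ss\to X$ is smooth with irreducible general fibre. Let $\Omega_Z=\Omega\cap(\Ss_Z\times\Ss_Z)$.

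\medskip
\noindent\emph{Claim:} At most one component of $\Omega_Z$ dominates $X$.

\smallskip
Let $\mathcal J\subset\Omega\times\Omega\times\Pp$ be the set where the four values of $w$ are distinct and lie on $Z$. It is a vector bundle over an open subset of $\Omega\times\Omega$, hence irreducible. So the monodromy over $\Pp$ is transitive on the components of the general fibre $\mathcal J_Z$.

Let $T$ and $T'$ be components of $\Omega_Z$ dominating $X$. Each dominates $\Ss_Z$ under both projections, so both values of $w$ are non-constant on it. Thus $T\times T$ and $T\times T'$ both give components of $\mathcal J_Z$. The monodromy acts diagonally on pairs of components, so $T=T'$. This proves the claim.

\medskip
Let $K$ be an intermediate field not containing $w^*K(Z)$, and let $q$ be the corresponding rational map on $\Ss_Z$. A general fibre of $q$ contains two points with different values of $w$. By the claim, \emph{any} two points of a general fibre of $y$ with different values of $w$ then have the same image under $q$. Since $w$ takes at least two values on this fibre, $q$ is constant on it. Hence $K=K(X)$, which proves (ii).
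\end{proof}

\begin{proof}[Proof of Theorem \ref{answers}]
Start from Lemma \ref{start} and apply Lemma \ref{step} until the excess is zero. At the last step, take $A$ so ample that the canonical bundle of the centre $Z$ is $m$-very ample. Let $X'$ be the resulting manifold. A general member $Y$ of the final family is a quasi-line. It has degree one on the last exceptional divisor $E$, so it is an almost-line.

By Lemma \ref{lift}, the field $K(\widehat{X'}|_Y)$ lies between $K(X)$ and the function field of the final universal curve. By (F2), it is the function field of a rationally connected manifold, so it cannot contain $K(Z)$. Lemma \ref{step}(ii) shows that $Y$ is G3. Thus $\et(X',Y)=e(X',Y)$.

Let $x'\in X'$ be general. Since $\Yy_{x'}\to X'$ is \'etale away from the marked section, intersection with $E$ defines a dominant map $\Hh_{x'}\dto Z$. The preimages of general lines under the tangent map $\Hh_{x'}\to\PP^{n-1}$ have gonality at most $e_0$. They pass through a general point in a general direction, so their images are curves covering $Z$, again of gonality at most $e_0$. If the canonical bundle of a projective manifold is $m$-very ample, the general curve in a covering family has gonality at least $m+2$ \cite[Theorem 1.10]{BDELU}. Hence $e_0\geq m$.

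Finally, enlarge $\Hh$ by admitting immersed curves as above; this changes none of the degrees. By (b), it contains a map with $f(0)=f(1)=x$. As the two-point evaluation is \'etale, it also contains a map with $f(0)=f(1)=x'$, for general $x'$. All components of the family of curves pointed at $x'$ have the same degrees $e$ and $e_0$, because $\Yy$ is irreducible. We may therefore take $\Hh_{x'}$ to be the component containing $(f,0)$.

Near the marked section, $\Yy_{x'}$ is \'etale over $\Bl_{x'}X'$, and the section maps to the exceptional divisor with degree $e_0$. So a point close to $x'$, in a general direction, has $e_0$ preimages near the section. It has one more near $(f,1)$, where the evaluation is \'etale. Hence $e\geq e_0+1$.
\end{proof}

\section{Some questions}

By Corollary \ref{bounded}, the existence of a rationally connected manifold that is not unirational is equivalent to a positive answer to the following.

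\begin{question}
Can the sequence $\delta_k(X)$ be unbounded?
\end{question}

Theorem \ref{universal} shows that no argument on a single infinitesimal neighbourhood, ignoring the degree of the curve, can produce such a manifold. Theorem \ref{unirational} shows that the local invariant $\et$ does detect unirationality, once it is minimised over the blow-ups of $X\times\PP^1$. By Theorem \ref{answers}, the minimum cannot be replaced by the value on an arbitrary quasi-line.

Our second question concerns the extra factor.

\begin{question}
Does every unirational manifold have a blow-up containing a formal line?
\end{question}

By Theorem \ref{criterion}, this asks for a covering family of rational curves with rational base that is \'etale over some birational model. Corollary \ref{cubic} gives such a family for cubic hypersurfaces. We do not know whether one exists on a smooth quartic double solid.

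\end{document}
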